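\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{as}[tm]{Assumption}
\theoremstyle{remark}
\newtheorem{rk}[tm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Em}{\mathbb E_\mu}
\newcommand{\Ex}{\mathbb E_\xi}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Fi}{\operatorname{Fi}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Weak convergence rates of a corrected finite element method for stochastic partial differential equations with singular one-sided Lipschitz coefficient}
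\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spatial approximation in law is studied for the stochastic heat equation with additive space-time white noise and a one-sided Lipschitz drift that may grow arbitrarily fast, jump, blow up, or describe reflection at a wall. In this class the error of the lumped-mass finite element method can be as large as $h^{1/2}$. We correct the method by replacing the quadrature of the potential on each cell with the free energy of a Brownian bridge. The corrected method has weak order two, uniformly in time, when the test function and the initial density with respect to the Gibbs measure are Lipschitz, or are square integrable functions of the nodal values. The bound involves the drift only through its one-sided Lipschitz constant. The eigenvalues of the generator, including exponentially small ones, are approximated with a relative error of the same order. For a deterministic initial datum near whose range the drift is Lipschitz, we prove order one in total variation, up to a logarithm and again uniformly in time. The proofs combine the Helffer--Sj\"ostrand representation, an exact identity for the quadrature error, and Bochner's formula for the Kolmogorov equation.
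\end{abstract}

\noindent\textbf{AMS subject classifications.} 60H35, 60H15, 65M15, 65M60.

\section{Introduction}

Weak convergence rates for parabolic SPDEs with a one-sided Lipschitz drift go back to Br\'ehier and Gouden\`ege \cite{BG} for splitting schemes and to Cui and Hong \cite{CH} for the finite element method. For space-time white noise, \cite{CH} gives every weak order below one, which is twice the strong order. It assumes twice differentiable test functions and a twice differentiable drift with polynomial growth of degree less than five. Later work treats full discretizations and invariant measures \cite{CGW,CHS}, multiplicative noise \cite{ZZZC} and small interface widths \cite{JPW}, and the barrier $1/2$ for the strong order in space is addressed in \cite{AGK}. The one-sided Lipschitz condition, however, allows far more than smooth polynomial drifts. It includes the logarithmic and double obstacle potentials of phase field theory, discontinuous drifts, and the reflection of Nualart and Pardoux \cite{NP}. For singular drifts of this kind, convergence of lattice approximations is known \cite{ASZ,FO,Zha}, but we know of no weak rate in space. The present article asks what weak rate the one-sided Lipschitz condition can give by itself.

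Let $\HH=L^2(0,\ell)$. We consider
\begin{equation}\label{spde}
dX(t)+AX(t)\,dt=f(X(t))\,dt+\sqrt2\,dW(t),\qquad X(0)=X_0,
\end{equation}
where $-A$ is the Dirichlet Laplacian and $W$ is a cylindrical Wiener process on $\HH$. The drift is $f=-\partial V$ for a potential $V:\R\to(-\infty,\infty]$ such that $V(r)+\frac\lambda2r^2$ is convex. Thus $\lambda$ is the one-sided Lipschitz constant of $f$. Apart from a linear lower bound on $V$ and finiteness near $0$, nothing else is assumed. We write $\mu$ for the Gibbs measure of \eqref{spde}.

Let $h=\ell/N$ and let $W_i$ be independent Brownian motions. We study the scheme for the nodal values
\begin{equation}\label{scheme}
d\xi_i=\Big[\frac{\xi_{i+1}-2\xi_i+\xi_{i-1}}{h^2}
-\frac{\partial_1\Theta_h(\xi_i,\xi_{i+1})+\partial_2\Theta_h(\xi_{i-1},\xi_i)}{h}\Big]dt+\sqrt{\frac2h}\,dW_i,
\end{equation}
with $0<i<N$ and $\xi_0=\xi_N=0$. The choice $\Theta_h(a,b)=\frac h2(V(a)+V(b))$ is the lumped-mass finite element method. For a reflecting wall its error in law is at least $ch^{1/2}$ (Proposition \ref{lower}). We take instead
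\begin{equation}\label{theta}
\Theta_h(a,b)=-\log\E\exp\Big(-\int_0^hV(B^{a,b}(x))\,dx\Big),
\end{equation}
where $B^{a,b}$ is a Brownian bridge from $a$ to $b$. This is one function of two real variables, the same for all cells and times. It is determined by the heat kernel of $-\frac12\partial_r^2+V$. For a wall at $-\alpha$ it is explicit:
\[
\Theta_h(a,b)=-\log\big(1-e^{-2(a+\alpha)(b+\alpha)/h}\big).
\]
The numerical solution $X^h(t)$ joins the nodal values by bridges weighted as in \eqref{theta}. These bridges are not needed if the test function depends on the nodal values only.

Our first main result is weak order two (Theorem \ref{main}). Suppose that $X_0$ has law $g\mu$ and that $\lambda h^2\le1$. If $F$ and $g$ depend on the nodal values, then
\[
\big|\E F(X(t))-\E F(X^h(t))\big|\le C h^2\Big(\lambda+\frac1t\Big)\|F\|_{L^2(\mu)}\|g\|_{L^2(\mu)},\qquad t>0.
\]
The same order holds if $F$ or $g$ is instead Lipschitz on $\HH$. The constant $C$ is absolute. In particular, it does not depend on $V$, $\ell$, $t$ or the noise intensity. It follows (Corollary \ref{eig}) that the eigenvalues of the two generators satisfy
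\[
|\Lambda_k^h-\Lambda_k|\le Ch^2(\lambda+\Lambda_k)\,\Lambda_k
\]
once $h^2(\lambda+\Lambda_k)$ is small. Metastable transition rates are therefore reproduced with a small relative error, however small they are. The order two is sharp already for $V=0$.

Our second main result concerns deterministic $X_0\in H_0^1(0,\ell)$ (Theorem \ref{tv}). If $f$ is Lipschitz near the range of $X_0$, with no further condition elsewhere, then
\[
\sup_{t\ge T}d_{TV}\big(X(t),X^h(t)\big)\le C(V,\ell,X_0,T)\,h\log^2(1/h).
\]
So the order found in \cite{CH} holds for the corrected method with drifts of any growth, singular potentials and reflection. Moreover, it holds for all bounded measurable test functions and uniformly in time.

The usual weak error analysis needs pointwise bounds on $f'$ and $f''$, which are not available here. Our argument has three steps. First, the derivative of a conditional expectation given the nodal values is expressed through a random harmonic extension. Second, testing the equation of this extension with a bubble function gives an exact formula for the consistency error. Third, every term of this formula, including the one with the unbounded factor $V''$, is controlled by Bochner's identity for the Kolmogorov equation, and the terms of first order cancel.

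Several ingredients are borrowed. Lattice energies with the exact continuum marginals are the perfect actions of lattice field theory \cite{HN}. Transfer operators were used in \cite{BHL} to correct the equilibrium of lattice Langevin equations, and bridge corrections are classical for killed diffusions \cite{Gob}. The Langevin dynamics of a marginal is related to the effective dynamics of \cite{LL,ZHS}. Those works use smooth reaction coordinates, whereas nodal values have infinite energy for the Dirichlet form of \eqref{spde}. The harmonic extension comes from Helffer and Sj\"ostrand \cite{HS}, and Bochner's identity is the basis of the regularity theory in \cite{DL}. The passage from consistency to resolvents and semigroups follows deterministic finite element theory \cite{Tho}. To our knowledge, the consistency estimates of Section \ref{sec-con} and the resulting error bounds are new.

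The results are limited to one space dimension and additive white noise. We do not analyze time stepping or the tabulation of $\Theta_h$, and we do not prove order two for deterministic data.

The article is organized as follows. Section \ref{sec-pre} contains the assumptions, the method, and a reduction to a smooth finite-dimensional problem. Section \ref{sec-con} proves the a priori and consistency estimates. Section \ref{sec-weak} treats the Kolmogorov equation, proves the two main theorems, and shows that the correction is needed.

\section{Preliminaries}\label{sec-pre}

We write $\|\cdot\|$ for the norm of $\HH$, and $E$ for the space of continuous functions on $[0,\ell]$ that vanish at both ends, with norm $\|\cdot\|_\infty$. For $u\in E$ a prime denotes the derivative in $x$. The Lipschitz constant $\Lip(F)$ refers to $\|\cdot\|$. We set $d_{TV}(X,Y)=\sup_{|\phi|\le1}|\E\phi(X)-\E\phi(Y)|$. The supremum may be restricted to Lipschitz $\phi$.

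\subsection{Main assumptions}

\begin{as}\label{as-V}
The function $V:\R\to(-\infty,\infty]$ is lower semicontinuous and finite near $0$. For some $\lambda,C_V\ge0$, the function $V(r)+\frac\lambda2r^2$ is convex and $V(r)\ge-C_V(1+|r|)$.
\end{as}

We denote by $\II$ the interior of $\{V<\infty\}$. The next assumption is used only for deterministic data.

\begin{as}\label{as-X}
The datum $X_0\in H^1_0(0,\ell)$ is deterministic, and $f$ is single-valued and Lipschitz in a neighbourhood of the range of $X_0$.
\end{as}

As in \cite{NP}, the solution is defined by penalization. For $n>\lambda$ let
\[
V_n(r)=\min_{y}\Big\{V(y)+\frac n2|r-y|^2\Big\}.
\]
Then $V_n\uparrow V$, the derivative $V_n'$ is Lipschitz, and $V_n$ satisfies Assumption \ref{as-V} with $\lambda_n=\lambda n/(n-\lambda)$ and a uniform lower bound. Let $X_n$ be the mild solution of \eqref{spde} with drift $-V_n'$.

We use the following theorem of Attouch \cite[Chapter 3]{Att}. Let proper lower semicontinuous convex functionals $\Psi_n$ on a Hilbert space converge in the sense of Mosco to a proper $\Psi$, as they do if they increase to $\Psi$. Let $k$ be square integrable in time. Then the solutions of $\dot y+\partial\Psi_n(y)\ni k$ converge to that of $\dot y+\partial\Psi(y)\ni k$, uniformly on bounded time intervals, provided the initial values converge to a point in the closure of the domain of $\Psi$. By Gronwall's inequality the same holds for uniformly semiconvex functionals.

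\begin{lm}\label{exist}
Let $X_0\in\HH$ take values in $\overline\II$. Then $X_n$ converges almost surely in $C([0,T];\HH)$ for every $T$. The limit $X$ is Lipschitz in $X_0$ with constant $e^{\lambda t}$.
\end{lm}

\begin{proof}
The stochastic convolution $Z$ is continuous and vanishes on the parabolic boundary, and $Y=X_n-Z$ solves $\partial_tY+AY=-V_n'(Y+Z)$. By the comparison principle, the map $Z\mapsto Y$ is Lipschitz for the supremum norm, uniformly for large $n$. Hence it suffices to consider smooth $Z$. In that case $X_n$ is the gradient flow of $\frac12\|u'\|^2+\int V_n(u)$ with forcing $\partial_tZ+AZ$, and Attouch's theorem applies. The Lipschitz bound follows from the energy inequality for $X_n$.
\end{proof}

We call $X$ the solution of \eqref{spde}. Let $\gamma$ be the law of the Brownian bridge on $[0,\ell]$, and let
\[
\mu(du)=\mathcal Z^{-1}\exp\Big(-\int_0^\ell V(u(x))\,dx\Big)\gamma(du).
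\]
The corresponding measure for $V_n$ is reversible for $X_n$ and converges to $\mu$ in total variation. Therefore the transition semigroup $P_t=e^{t\LL}$ of $X$ is self-adjoint on $L^2(\mu)$. We write $\Em$, $\<\cdot,\cdot\>_\mu$ and $\|\cdot\|_\mu$ for the integral, inner product and norm associated with $\mu$.

\subsection{Finite element method}

Let $\VV_h\subset E$ be the space of piecewise linear functions with nodes $x_i=ih$, and let $I_h$ be the nodal interpolation. Set $(a,b)_h=h\sum_ia(x_i)b(x_i)$ and $|a|_h^2=(a,a)_h$. We denote by $\nabla_h$ the gradient on $\VV_h$ for this inner product. By the Markov property of the bridge, the law $\mu_h$ of $\xi=I_hu$ under $\mu$ has density proportional to $e^{-\Phi_h}$, where
\[
\Phi_h(\xi)=\frac12\|\xi'\|^2+\sum_{i=0}^{N-1}\Theta_h(\xi_i,\xi_{i+1}).
\]
This function is lower semicontinuous, and it is finite on the set $\mathcal D$ of $\xi$ with values in $\II$. For $\xi\in\mathcal D$, the conditional expectation given the nodal values is
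\begin{equation}\label{Pi}
\Pi F(\xi)=\Ex F=\frac{\E\big[F(\xi+\beta)\exp(-\int V(\xi+\beta))\big]}{\E\big[\exp(-\int V(\xi+\beta))\big]},
\end{equation}
where $\beta$ consists of independent centered Brownian bridges on the cells. We regard $L^2(\mu_h)$ as the range of the orthogonal projection $\Pi$ in $L^2(\mu)$.

For $\lambda h^2\le1$ we shall see in Section \ref{sec-reg} that
\begin{equation}\label{convex}
\Theta_h(a,b)+\frac{\lambda h}2(a^2+b^2)\quad\text{and}\quad\Phi_h(\xi)+\lambda|\xi|_h^2\quad\text{are convex.}
\end{equation}
The scheme \eqref{scheme} is the Langevin equation of $\Phi_h$ on $(\VV_h,|\cdot|_h)$, started from $\xi(0)=I_hX_0$. With $\nabla_h\Phi_h$ read as a subdifferential, it has a unique solution \cite{Cep}. Its semigroup is denoted by $P_t^h=e^{t\LL_h}$. Given $\xi(t)$, the numerical solution $X^h(t)$ has the law \eqref{Pi}, so that $\E F(X^h(t))=\E\,\Pi F(\xi(t))$.

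\subsection{Diffusions with a semiconvex potential}

Let $\pi=e^{-\Psi}dy$ be a probability measure on a Euclidean space, where $\Psi$ is smooth with bounded Hessian and $\nabla^2\Psi\ge-\kappa$. Let $Q_t$ be the semigroup of $\Delta-\nabla\Psi\cdot\nabla$. For a density $g$ put $\Ent(g)=\int g\log g\,d\pi$ and $\Fi(g)=4\int|\nabla\sqrt g|^2d\pi$. For $0<t\le1$, with $C$ depending only on $\kappa$, we have \cite[Chapters 4 and 5]{BGL}, \cite{Wan}
\begin{equation}\label{BE}
|\nabla Q_t\phi|\le \frac{C\sup|\phi|}{\sqrt t},\qquad
(Q_t\phi(x))^2\le Q_t\phi^2(y)\,e^{C|x-y|^2/t},\qquad
\Fi(Q_tg)\le\frac Ct\Ent(g).
\end{equation}
Put $m(x)=1+\int|x-y|^2\pi(dy)$. Integrating the second inequality over the set $\{|x-y|^2\le2m(x)\}$, whose measure is at least $1/2$, bounds the $L^2$ norm of the transition density $p_t=p_t(x,\cdot)$ with respect to $\pi$. Jensen's inequality and the third inequality then give
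\begin{equation}\label{dens}
\log\|p_t\|_{L^2(\pi)}^2+\Ent(p_t)+t\Fi(p_t)\le Cm(x)/t .
\end{equation}

If $\nabla^2\Psi\ge c>0$, then $\operatorname{Var}_\pi(U)\le c^{-1}\int|\nabla U|^2d\pi$ \cite{BL}. In this case the Helffer--Sj\"ostrand formula \cite{HS} states that $\operatorname{Cov}_\pi(U,F)=\int\nabla U\cdot\chi\,d\pi$, where the vector field $\chi\in H^1(\pi)$ is determined by
\begin{equation}\label{HS}
\int\big(\nabla\chi:\nabla y+\chi\cdot\nabla^2\Psi\,y\big)d\pi=\int\nabla F\cdot y\,d\pi\qquad\text{for all vector fields }y\in H^1(\pi).
\end{equation}

\subsection{Regularized problem}\label{sec-reg}

Suppose now that $V$ is smooth with bounded derivatives of order two and higher, that $V''\ge-\lambda$, and that $\lambda h^2\le2$. Let $\delta=h/M$ with an integer $M\ge2$. The \emph{regularized problem} is the Langevin equation on $(\VV_\delta,|\cdot|_\delta)$ with potential
\[
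\Phi(u)=\frac12\|u'\|^2+\delta\sum_jV(u(j\delta)).
\]
This is the finite difference approximation of \eqref{spde} on the fine mesh. For this problem we keep the symbols $X$, $P_t$, $\LL$ and $\mu\propto e^{-\Phi}$. We also keep $\mu_h\propto e^{-\Phi_h}$, $\Pi$, $\xi$, $X^h$ and $P^h_t$, which are defined from the marginal of $I_hu$ as before. The effect is that the integrals in \eqref{theta} and \eqref{Pi} become trapezoidal sums and the bridges are interpolated.

Let $D$ be the gradient for $(\cdot,\cdot)_\delta$. The two Dirichlet forms are
\[
\EE(U,G)=\Em(DU,DG)_\delta,\qquad \EE_h(v,g)=\Em(\nabla_hv,\nabla_hg)_h,
\]
and we abbreviate $\EE(U)=\EE(U,U)$, with the same convention for other forms. The Hessian of $\Phi$ is
\[
\BB(a,b)=\int a'b'\,dx+(V''(u)a,b)_\delta .
\]

Write $u=\xi+\eta$, where $\eta$ lies in the space $\VV_\delta^0$ of functions in $\VV_\delta$ that vanish at the nodes $x_i$. For $z\in\VV_h$ and $y\in\VV_\delta^0$ we have
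\[
\int z'y'\,dx=0,\qquad |z|_\delta\le|z|_h,\qquad \|y'\|^2\ge8h^{-2}|y|_\delta^2 .
\]
We also have $\|a\|\le|a|_\delta\le\sqrt3\|a\|$ on $\VV_\delta$. Hence $\BB\ge6h^{-2}$ on $\VV_\delta^0$. With $D_\eta$ the gradient along $\VV^0_\delta$, this gives
\begin{equation}\label{poinc}
\Ex|U-\Pi U|^2\le\frac{h^2}6\,\Ex|D_\eta U|_\delta^2 .
\end{equation}
Moreover, $\|y'\|^2-\lambda|z+y|_\delta^2+2\lambda|z|_h^2\ge0$, and the same holds on each cell separately. Pr\'ekopa's theorem on marginals \cite{BL} thus gives \eqref{convex} for the regularized problem.

The original problem is recovered by three successive limits: $\delta\to0$, the removal of a mollification of $V_n$, and $n\to\infty$.

\begin{lm}\label{limit}
Let Assumption \ref{as-V} hold, let $\lambda h^2\le1$, and let $F,g$ be bounded Lipschitz functions on $\HH$. Along each of the three limits, the quantities
\[
\<g,P_tF\>_\mu,\qquad\<g,P_t^h\Pi F\>_\mu,\qquad\|F\|_\mu,\qquad\|\Pi F\|_\mu
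\]
converge to those of the limiting problem. So do $\E F(X(s))$ and $\E\,P_rF(X^h(s))$, for $s>0$, $r\ge0$ and deterministic $X_0\in E$ with values in $\II$. There are constants $c,C>0$, depending only on $V$ and $\ell$, such that all the approximations satisfy
\begin{equation}\label{fern}
\Em\exp(c\|u\|_\infty^2)\le C .
\end{equation}
\end{lm}

\begin{proof}
The weights defining $\mu$ and \eqref{Pi} are bounded by $C\exp(C\|u\|_\infty)$, and they are bounded below on a fixed ball of $E$. Fernique's theorem gives \eqref{fern}.

The weights converge, also along uniformly convergent sequences of paths, at each path that stays in $\II$ or leaves $\overline\II$. This covers almost every bridge. By dominated convergence, $\mu$ converges weakly on $E$ and $\mu_h$ converges in total variation. Likewise, the conditional laws converge weakly, locally uniformly on $\mathcal D$, and $\Theta_h$ and $\Phi_h$ converge pointwise off the boundaries of their domains. By semiconvexity, $\Phi_h$ converges in the sense of Mosco, and \eqref{convex} passes to the limit.

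In the three limits the solutions $X$ converge by \cite{Gyo}, by Gronwall's inequality and by Lemma \ref{exist}, respectively. They are uniformly Lipschitz in the initial value.

For $\xi$, the potentials $\Phi_h$ are uniformly bounded on a fixed ball. In this situation the estimates of \cite{Cep} bound the total variation of the drift in terms of the initial value and the modulus of continuity of the noise path. They also show that the solution maps are equicontinuous in that path. Attouch's theorem for smooth paths therefore gives almost sure convergence of $\xi(t)$.

Finally, the limit $\xi(s)$ lies in $\mathcal D$ almost surely. In equilibrium this holds because $\mu_h(\mathcal D)=1$. For deterministic data it holds because, by \eqref{dens} and \eqref{fern}, the approximating laws have densities bounded in $L^2(\mu_h)$. The assertions follow from these convergences.
\end{proof}

In particular, $P_t^h$ is self-adjoint on $L^2(\mu_h)$. From now on we work with the regularized problem, unless we say otherwise.

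\section{A priori estimate and consistency}\label{sec-con}

In this section $C$ is an absolute constant. A \emph{field} is a map $w:\VV_\delta\to\VV_\delta$. Thus $Dw$ is its derivative in $u$, measured in the Hilbert--Schmidt norm, and $w'$ is its derivative in $x$. We set
\begin{equation}\label{N}
\NN(w)^2=\Em\Big[|Dw|_\delta^2+\|w'\|^2+\big((V''(u)+\lambda)w,w\big)_\delta+\lambda|w|_\delta^2\Big].
\end{equation}
All four terms are nonnegative. The conditional mean of the nodal values of $w$ is denoted by $\overline w=I_h\Ex w$.

\subsection{A priori estimate}

Let $q\in\VV_\delta^0$ interpolate the bubble function $\frac12(x-x_i)(x_{i+1}-x)$ on each cell. Then $0\le q\le h^2/8$ and $|q'|\le h/2$. The derivative $q'$ jumps by $h-\delta$ at the nodes $x_i$ and by $-\delta$ at the other fine nodes. Integration by parts gives the quadrature identity
\begin{equation}\label{quad}
(a,b)_\delta-(a,b)_h=\int q'(ab)'\,dx,\qquad a,b\in\VV_\delta .
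\end{equation}
In particular,
\begin{equation}\label{trace}
|a|_h^2\le2|a|_\delta^2+h^2\|a'\|^2 .
\end{equation}
Applying \eqref{trace} to $a=w-\Ex w$ and \eqref{poinc} to each component of $w$, we get
\begin{equation}\label{var}
\Em|w-\overline w|_h^2\le Ch^2\NN(w)^2 .
\end{equation}

\begin{lm}\label{harm}
For each $\xi$ and each $z\in\VV_h$ there is a field $\psi=\psi^z$, linear in $z$, such that $I_h\psi=z$ and
\begin{align}
\Ex\big[(D_\eta\psi,D_\eta y)_\delta+\BB(\psi,y)\big]&=0\quad\text{for all $\VV_\delta^0$-valued fields }y,\label{psi1}\\
(\nabla_h\Pi U,z)_h&=\Ex(DU,\psi)_\delta\quad\text{for all }U .\label{psi2}
\end{align}
Here $y$ and $U$ are square integrable together with their first derivatives.
\end{lm}

\begin{proof}
Differentiating $\Pi U$ in the direction $z$, with $\eta$ fixed, gives
\[
(\nabla_h\Pi U,z)_h=\Ex(DU,z)_\delta-\operatorname{Cov}_\xi\big(U,(D\Phi,z)_\delta\big).
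\]
By \eqref{HS} for the conditional law, the covariance equals $\Ex(DU,\chi)_\delta$, where the $\VV^0_\delta$-valued field $\chi$ solves
\begin{equation}\label{chi}
\Ex\big[(D_\eta\chi,D_\eta y)_\delta+\BB(\chi,y)\big]=\Ex\BB(z,y)=\Ex(V''(u)z,y)_\delta .
\end{equation}
Take $\psi=z-\chi$.
\end{proof}

We allow $z$ to be a square integrable function of $\xi$. With $\partial_k$ the derivatives along an orthonormal basis of $\VV_\delta^0$, define the nonnegative form
\[
\QQ(w,y)=\Em\Big[\sum_k(q\,\partial_kw,\partial_ky)_\delta+\int q\,w'y'\,dx+\big(q(V''(u)+\lambda)w,y\big)_\delta\Big].
\]
It satisfies $\QQ(w)\le h^2\NN(w)^2/8$. We test \eqref{psi1} with $y=I_\delta(qw)$. Since $\psi'$ is constant on the fine cells, $\int\psi'y'=\int\psi'(qw)'$, and we obtain
\begin{equation}\label{key}
\QQ(\psi,w)+\Em\int q'\psi'w\,dx=\lambda\,\Em(q\psi,w)_\delta .
\end{equation}
This identity gives a bound on $\psi$ that does not depend on the size of $V''$.

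\begin{lm}\label{apriori}
For every field $y$,
\[
\QQ(\psi^z-y)+\Em|\psi^z-y|_\delta^2\le C\,\Em|z-y|_h^2+Ch^2\NN(y)^2 .
\]
\end{lm}

\begin{proof}
Put $e=\psi^z-y$ and take $w=e$ in \eqref{key}. By \eqref{quad}, $\int q'e'e=\frac12(|e|_\delta^2-|e|_h^2)$. Hence
\[
\QQ(e)+\tfrac12\Em|e|_\delta^2-\lambda\Em(qe,e)_\delta
=\tfrac12\Em|e|_h^2-\QQ(y,e)-\Em\int q'y'e\,dx+\lambda\Em(qy,e)_\delta .
\]
Since $\lambda q\le1/4$, the left side is at least $\QQ(e)+\frac14\Em|e|_\delta^2$. The last three terms on the right are bounded by $Ch\NN(y)\big(\QQ(e)+\Em|e|_\delta^2\big)^{1/2}$, where we used $\lambda h^2\le\sqrt{2\lambda}\,h$. Finally, $|e|_h=|z-y|_h$, and Young's inequality concludes the proof.
\end{proof}

\subsection{Consistency estimates}

For a field $w$, define the $\VV_h$-valued function $Rw$ of $\xi$ by
\begin{equation}\label{R}
(Rw,z)_h=\Ex\big[(w,z)_h-(w,\psi^z)_\delta\big],\qquad z\in\VV_h,
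\end{equation}
and put $\|Rw\|_\mu^2=\Em|Rw|_h^2$. Note that $R(vw)=vRw$ if $v$ is a function of $\xi$. By \eqref{psi2},
\begin{equation}\label{grad}
\nabla_h\Pi U=\overline{DU}-R(DU).
\end{equation}
For a function $g$ of $\xi$ we have $(Dg,w)_\delta=(\nabla_hg,w)_h$. Therefore, for $U$ in the domain of $\LL$,
\begin{equation}\label{cons}
-\<\LL U,g\>_\mu=\Em(DU,\nabla_hg)_h=\EE_h(\Pi U,g)+\Em\big(R(DU),\nabla_hg\big)_h .
\end{equation}
So $R$ is exactly the consistency error of the scheme.

\begin{prop}\label{consist}
For every field $w$,
\begin{equation}\label{first}
\|Rw\|_\mu\le Ch\,\NN(w),\qquad \|Rw\|_\mu^2\le C\,\Em\big[|w|_h^2+|w|_\delta^2\big].
\end{equation}
For all $U$ and $G$ in the domain of $\LL$,
\begin{equation}\label{second}
\big|\EE_h(\Pi U,\Pi G)-\EE(U,G)\big|\le Ch^2\,\NN(DU)\,\NN(DG).
\end{equation}
\end{prop}

\begin{proof}
Let $\psi=\psi^z$. Since $(w,z)_h=(w,\psi)_h$, the identities \eqref{quad} and \eqref{key} give
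\begin{equation}\label{exact}
\Em(Rw,z)_h=-\Em\int q'\psi\,w'\,dx+\QQ(\psi,w)-\lambda\Em(q\psi,w)_\delta .
\end{equation}
Lemma \ref{apriori} with $y=0$ yields $\QQ(\psi)+\Em|\psi|_\delta^2\le C\Em|z|_h^2$. Inserting this in \eqref{exact} and in \eqref{R}, and taking the supremum over $z$, we get the two bounds in \eqref{first}.

Now let $w=DU$ and $y=DG$. We write $O(\epsilon)$ for a term bounded by $Ch^2\NN(w)\NN(y)$. Take $z=\overline y$. By Lemma \ref{apriori} and \eqref{var},
\[
\QQ(\psi-y)+\Em|\psi-y|_\delta^2\le Ch^2\NN(y)^2 .
\]
Consequently $\QQ(\psi)\le Ch^2\NN(y)^2$ and $\lambda\Em|\psi|_\delta^2\le C\NN(y)^2$. So the last two terms of \eqref{exact} are $O(\epsilon)$, and $\psi$ may be replaced by $y$ in the first term at a cost $O(\epsilon)$. The same argument applies with $w$ and $y$ exchanged, and we find
\[
\Em(Rw,\overline y)_h=-\Em\int q'y\,w'\,dx+O(\epsilon),\qquad
\Em(Ry,\overline w)_h=-\Em\int q'w\,y'\,dx+O(\epsilon).
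\]
By \eqref{first} and \eqref{var},
\[
\Em(Rw,Ry)_h=O(\epsilon),\qquad\Em(\overline w,\overline y)_h=\Em(w,y)_h+O(\epsilon).
\]
We expand $\EE_h(\Pi U,\Pi G)$ by \eqref{grad} and use \eqref{quad} once more:
\[
\EE_h(\Pi U,\Pi G)=\Em(w,y)_h+\Em\int q'(wy)'\,dx+O(\epsilon)=\Em(w,y)_\delta+O(\epsilon).
\qedhere
\]
\end{proof}

\section{Regularity of the Kolmogorov equation and weak convergence rates}\label{sec-weak}

\subsection{Regularity of the Kolmogorov equation}

The norm $\NN$ is the one controlled by Bochner's identity.

\begin{lm}\label{boch}
For $U$ in the domain of $\LL$,
\begin{equation}\label{boch1}
\NN(DU)^2=\|\LL U\|_\mu^2+2\lambda\,\EE(U).
\end{equation}
If $U$ is smooth with $|DU|_\delta\le K$, and $G$ lies in the domain of $\EE$, then
\begin{equation}\label{boch2}
\NN(G\,DU)^2\le2\|G\,\LL U\|_\mu^2+2K^2\big(\EE(G)+\lambda\|G\|_\mu^2\big).
\end{equation}
\end{lm}

\begin{proof}
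Let $\mathcal A(w,y)=\Em[(Dw,Dy)_\delta+\BB(w,y)]$, so that $\NN(w)^2=\mathcal A(w)+2\lambda\Em|w|_\delta^2$. Put $w=DU$. Differentiating $\LL U$ gives
\[
\mathcal A(w,y)=-\Em(D\LL U,y)_\delta
\]
for smooth compactly supported $y$. The choice $y=w$ proves \eqref{boch1} for $U\in C_c^\infty$, and $C_c^\infty$ is a core of $\LL$.

For $G\in C_c^\infty$, the choice $y=G^2w$ and an integration by parts give
\begin{align*}
\mathcal A(Gw)&=\mathcal A(w,G^2w)+\Em\big[|w|_\delta^2|DG|_\delta^2\big]\\
&=\Em\big[G^2(\LL U)^2+2G\,\LL U\,(DG,w)_\delta+|w|_\delta^2|DG|_\delta^2\big].
\end{align*}
This implies \eqref{boch2}. The general case follows by cutoff and mollification of $G$.
\end{proof}

For deterministic data we also need pointwise bounds. In the next lemma the constants depend on $V$, $\ell$ and $T$, but not on the regularization.

\begin{lm}\label{point}
Let $0<T\le1$, $r\ge T/2$, $|\phi|\le1$ and $U=P_r\phi$. Then
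\begin{equation}\label{pt1}
\|DU(u)\|_\infty\le C,\qquad |\LL U(u)|\le C(1+|u|_\delta).
\end{equation}
If $|V''|\le K$, then for Lipschitz $\phi$ and $0<r\le1$,
\begin{equation}\label{pt2}
\|(DP_r\phi(u))'\|\le C(K,\ell)\,r^{-1/2}\Lip(\phi).
\end{equation}
\end{lm}

\begin{proof}
Put $\tau=T/4$ and $\phi_1=P_{r-\tau}\phi$. Then $|D\phi_1|_\delta\le C$ by \eqref{BE}. We have $DU(u)=\E[J_\tau^*D\phi_1(X(\tau))]$, where
\[
\dot J=-(A_\delta+V''(X))J,\qquad J_0=\mathrm{Id},
\]
and $-A_\delta$ is the finite difference Laplacian. By the maximum principle, $|J_\tau^*a|\le e^{\lambda\tau}e^{-\tau A_\delta}|a|$ at each node. Since $\|e^{-\tau A_\delta}a\|_\infty\le C\tau^{-1/4}|a|_\delta$, the first bound in \eqref{pt1} follows. By \eqref{dens} and \eqref{fern},
\[
|\LL U(u)|=|\EE(\phi_1,p_\tau(u,\cdot))|\le C\Fi(p_\tau(u,\cdot))^{1/2}\le C(1+|u|_\delta).
\]
If $V''$ is bounded, Duhamel's formula gives $|A_\delta^{1/2}J_r^*a|_\delta\le Cr^{-1/2}|a|_\delta$, which is \eqref{pt2}.
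\end{proof}

\subsection{Weak order two}

Suppose that $X_0$ has law $g\mu$ and is independent of the noise. Then $\xi(0)$ has law $(\Pi g)\mu_h$, and
\[
\E F(X(t))-\E F(X^h(t))=\<g,P_tF-P_t^h\Pi F\>_\mu .
\]
We write $F^\perp=F-\Pi F$. The following theorem and its corollary concern the original problem.

\begin{tm}\label{main}
Let Assumption \ref{as-V} hold and let $\lambda h^2\le1$. There is an absolute constant $C$ such that, for all $t>0$ and $F,g\in L^2(\mu)$,
\begin{equation}\label{main1}
\begin{split}
\big|\<g,P_tF-P_t^h\Pi F\>_\mu\big|\le{}& Ch^2\Big(\lambda+\frac1t\Big)\|F\|_\mu\|g\|_\mu\\
&+\frac{Ch}{\sqrt t}\Big(\|F^\perp\|_\mu\|g\|_\mu+\|F\|_\mu\|g^\perp\|_\mu\Big).
\end{split}
\end{equation}
Here $F^\perp=0$ if $F$ depends only on the nodal values, and $\|F^\perp\|_\mu\le h\Lip(F)$ if $F$ is Lipschitz. The same holds for $g$.
\end{tm}

\begin{proof}
Bounded Lipschitz functions are dense in $L^2(\mu)$. By Lemma \ref{limit} it is therefore enough to treat the regularized problem. The bound on $F^\perp$ is then \eqref{poinc}.

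Let $\zeta\ne0$ with $|\arg\zeta|\le3\pi/4$, and extend all forms bilinearly to complex functions. The estimates of Section \ref{sec-con} remain valid, by separating real and imaginary parts. Put
\[
a(U,G)=\zeta\<U,G\>_\mu+\EE(U,G),\qquad a_h(v,v_1)=\zeta\<v,v_1\>_\mu+\EE_h(v,v_1).
\]
We normalize $\|F\|_\mu=\|g\|_\mu=1$ and set
\[
U=(\zeta-\LL)^{-1}F,\quad G=(\zeta-\LL)^{-1}g,\quad U_h=(\zeta-\LL_h)^{-1}\Pi F,\quad G_h=(\zeta-\LL_h)^{-1}\Pi g .
\]
By the spectral theorem, $\|\LL U\|_\mu\le C$ and $\Em|DU|_\delta^2\le C/|\zeta|$. Hence \eqref{boch1} and \eqref{poinc} give
\begin{equation}\label{res}
\NN(DU)^2\le C\theta,\qquad\|U^\perp\|_\mu\le Ch|\zeta|^{-1/2},\qquad\text{where }\theta=1+\lambda/|\zeta| .
\end{equation}
The same bounds hold for $G$.

Let $e=U_h-\Pi U$ and $e_1=G_h-\Pi G$. By \eqref{cons}, for every function $v$ of $\xi$,
\[
a_h(e,v)=-\<\LL U,v\>_\mu-\EE_h(\Pi U,v)=\Em\big(R(DU),\nabla_hv\big)_h .
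\]
Take for $v$ the complex conjugate of $e$. Since $\zeta$ lies in the sector, \eqref{first} yields $\Em|\nabla_he|_h^2\le Ch^2\theta$, and the same bound holds for $e_1$. Taking $v=e_1$, we conclude that
\[
|a_h(e,e_1)|\le Ch^2\theta .
\]

On the other hand,
\[
a_h(e,e_1)=\<g,U_h\>_\mu-\<F,\Pi G\>_\mu-\<g,\Pi U\>_\mu+a_h(\Pi U,\Pi G),
\]
and $a(U,G)=\<F,G\>_\mu=\<g,U\>_\mu$. Therefore
\begin{align*}
\<g,U_h-U\>_\mu={}&a_h(e,e_1)+\big[\EE(U,G)-\EE_h(\Pi U,\Pi G)\big]+\zeta\<U^\perp,G^\perp\>_\mu\\
&-\<F^\perp,G^\perp\>_\mu-\<g^\perp,U^\perp\>_\mu .
\end{align*}
By \eqref{second} and \eqref{res}, this implies
\[
|\<g,U_h-U\>_\mu|\le Ch^2\Big(1+\frac\lambda{|\zeta|}\Big)+\frac{Ch}{|\zeta|^{1/2}}\big(\|F^\perp\|_\mu+\|g^\perp\|_\mu\big).
\]

Finally, $P_tF-P_t^h\Pi F=\frac1{2\pi i}\int_\Gamma e^{\zeta t}(U-U_h)\,d\zeta$, where $\Gamma$ consists of the arc $|\zeta|=1/t$, $|\arg\zeta|\le3\pi/4$ and the two rays that continue it. Since $\int_\Gamma|e^{\zeta t}||\zeta|^{-\sigma}|d\zeta|\le Ct^{\sigma-1}$ for $\sigma\in\{0,\frac12,1\}$, we obtain \eqref{main1}.
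\end{proof}

Let $0=\Lambda_0\le\Lambda_1\le\cdots$ be the min-max values of $-\LL$, and let $\Lambda_k^h$ be those of $-\LL_h$.

\begin{cor}\label{eig}
Let Assumption \ref{as-V} hold. There are absolute constants $c,C>0$ such that, if $\Lambda_k>0$ and $h^2(\lambda+\Lambda_k)\le c$, then
\[
|\Lambda_k^h-\Lambda_k|\le Ch^2(\lambda+\Lambda_k)\Lambda_k .
\]
\end{cor}

\begin{proof}
Let $t=1/\Lambda_k$ and $\epsilon=h^2(\lambda+\Lambda_k)$. In the operator norm of $L^2(\mu)$, \eqref{main1} gives
\[
\|\Pi P_t\Pi-P_t^h\Pi\|\le C\epsilon,\qquad\|(\mathrm{Id}-\Pi)P_{t/2}\|^2\le C\epsilon .
\]
The operator $\Pi P_t\Pi$ has the same max-min values as
\[
P_{t/2}\Pi P_{t/2}=P_t-P_{t/2}(\mathrm{Id}-\Pi)P_{t/2},
\]
and the last term has norm at most $C\epsilon$. By Weyl's inequality, $|e^{-t\Lambda_k^h}-e^{-1}|\le C\epsilon$. The claim follows by taking logarithms.
\end{proof}

\begin{rk}
For $V=0$ we have $\Lambda_1=\pi^2/\ell^2$ and $\Lambda_1^h=4h^{-2}\sin^2(\pi h/2\ell)$. So the order two cannot be improved in either statement. Any other noise intensity reduces to $\sqrt2$ by a rescaling of $X$, which leaves $\lambda$ unchanged. For the Allen--Cahn drift $\varepsilon^{-2}(r-r^3)$, the relative error of a spectral gap $\Lambda_1\le\varepsilon^{-2}$ is thus at most $C(h/\varepsilon)^2$ when $h/\varepsilon$ is small. This is uniform in $\varepsilon$, $\ell$ and the noise intensity.
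\end{rk}

\subsection{Deterministic initial data}

In this subsection Assumptions \ref{as-V} and \ref{as-X} hold and $0<T\le1$. Constants may depend on $V$, $\ell$, $X_0$ and $T$, and $h$ is small in terms of these data.

The law of $X^h(s)$ is $g_s\mu$, where $g_s$ is the transition density of $\xi$ with respect to $\mu_h$. By \eqref{convex}, \eqref{dens} and \eqref{fern},
\begin{equation}\label{gs}
\log\|g_s\|_\mu^2+\Ent(g_s)+s\Fi(g_s)\le C/s,\qquad0<s\le1 .
\end{equation}
For $U_s=P_{t-s}\phi$, the identity \eqref{cons} gives the error representation
\begin{equation}\label{rep}
\frac d{ds}\,\E\,U_s(X^h(s))=\frac d{ds}\<U_s,g_s\>_\mu=\Em\big(R(DU_s),\nabla_hg_s\big)_h .
\end{equation}
The bound on $\|g_s\|_\mu$ blows up exponentially as $s\to0$, so Theorem \ref{main} cannot be used near $s=0$. The next proposition uses the Fisher information there instead.

\begin{prop}\label{late}
Let $0<s_0\le T/2$ and $t\ge T$, and let $\phi$ be Lipschitz with $|\phi|\le1$. Then, for both the regularized and the original problem,
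\[
\big|\E\,P_{t-s_0}\phi(X^h(s_0))-\E\,\phi(X^h(t))\big|\le Ch/s_0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{limit} it suffices to treat the regularized problem. The estimate \eqref{main1} with $g=g_{T/2}$, together with \eqref{gs}, gives
\[
|\<U_{T/2},g_{T/2}\>_\mu-\<\phi,g_t\>_\mu|\le Ch .
\]
It remains to bound the right side of \eqref{rep} by $Ch/s^2$ for $s\le T/2$.

Fix such an $s$ and put $w=DU_s$ and $v=\sqrt{g_s}$. By \eqref{gs}, $\EE_h(v)\le C/s^2$. The right side of \eqref{rep} equals $2\Em(R(vw),\nabla_hv)_h$. So it is enough to show that
\begin{equation}\label{goal}
\|R(vw)\|_\mu\le Ch/s .
\end{equation}

The energy $\EE(v)$ is not bounded as $\delta\to0$. We therefore replace $v$ by $G=(1-h^2\LL)^{-1}v$. Let $\mathcal X=\|v-G\|_\mu^2+h^2\EE(G)$. Since $v-G=-h^2\LL G$, the first identity in \eqref{cons} gives
\[
\mathcal X=\<v-G,v\>_\mu=h^2\,\Em(DG,\nabla_hv)_h .
\]
By \eqref{trace} and \eqref{boch1},
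\[
\Em|DG|_h^2\le6\EE(G)+h^2\|\LL G\|_\mu^2\le6h^{-2}\mathcal X .
\]
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{lift}
\|v-G\|_\mu^2+h^2\EE(G)\le6h^2\EE_h(v)\le Ch^2/s^2 .
\end{equation}

Next we bound $\|G\,\LL U_s\|_\mu$. Let $\rho(u)=1+|u|_\delta^2$. Comparison with a stationary solution and \eqref{fern} give $P_r\rho\le Ce^{2\lambda r}\rho$. Hence $(1-h^2\LL)^{-1}\rho\le C\rho$ for small $h$. By Jensen's inequality, $G^2\le(1-h^2\LL)^{-1}g_s$. Using \eqref{pt1}, the symmetry of the resolvent, and the entropy inequality with \eqref{fern}, we obtain
\[
\|G\,\LL U_s\|_\mu^2\le C\,\Em[G^2\rho]\le C\,\Em[g_s\rho]\le C(1+\Ent(g_s))\le C/s .
\]
Together with \eqref{boch2}, \eqref{lift} and $\|G\|_\mu\le1$, this gives $\NN(Gw)\le C/s$.

Finally, we apply the first bound in \eqref{first} to $Gw$ and the second to $(v-G)w$. Since $\|w\|_\infty\le C$,
\[
\|R(vw)\|_\mu\le Ch\,\NN(Gw)+C\|v-G\|_\mu\le Ch/s .
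\]
This is \eqref{goal}.
\end{proof}

For very short times the solution sees only the part of $f$ near the range of $X_0$. We first treat a drift that is Lipschitz everywhere.

\begin{prop}\label{early}
Suppose that $f$ is bounded and globally Lipschitz. Let $2h^4\le s_0\le1$, and let $\phi$ be bounded and Lipschitz. Then, for both the regularized and the original problem,
\[
\big|\E\,\phi(X(s_0))-\E\,\phi(X^h(s_0))\big|\le Ch\,s_0^{-1/2}\log(1/h)\Lip(\phi).
\]
\end{prop}

\begin{proof}
No penalization is needed, and mollification preserves the bounds $|V'|,|V''|\le K$. So we may treat the regularized problem, with $\Lip(\phi)=1$ and $U_s=P_{s_0-s}\phi$.

Taking $y=\chi$ in \eqref{chi} gives $\Ex|\chi|_\delta^2\le Ch^4|z|_h^2$. Since $z'$ is constant on each cell, $\int q'wz'=-\int qw'z'$. Then \eqref{quad} and the inverse inequality $\|z'\|\le2h^{-1}|z|_h$ give
\[
|(w,z)_h-(w,z)_\delta|\le Ch\|w'\|\,|z|_h .
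\]
From \eqref{R} and $\psi^z=z-\chi$ we conclude that $|Rw|_h\le Ch\sup_u\|w'\|$ for every $\xi$.

By \eqref{pt2} and \eqref{gs}, the right side of \eqref{rep} is thus bounded by
\[
Ch(s_0-s)^{-1/2}\Fi(g_s)^{1/2}\le Ch(s_0-s)^{-1/2}s^{-1}.
\]
Its integral over $[s_1,s_0]$, with $s_1=h^4$, is at most $Ch\,s_0^{-1/2}\log(1/h)$.

It remains to compare $\E\,U_{s_1}(X^h(s_1))$ with $\E\,U_{s_1}(X(s_1))=\E\,\phi(X(s_0))$. By \eqref{pt2}, $U_{s_1}$ is Lipschitz with constant $Cs_0^{-1/2}$ for the norm $|a|_{-1}=|A_\delta^{-1/2}a|_\delta$. The nonlinear part of the drift is bounded by $K$ at every node, both for $X$ and for $\xi$. The mild forms and $X_0\in H^1_0$ therefore give
\[
\E|X(s_1)-X_0|_\delta+\E|\xi(s_1)-X_0|_\delta\le C(s_1^{1/4}+h)\le Ch .
\]

Now write $X^h(s_1)=\xi(s_1)+\eta$. Integration by parts under the conditional law gives
\[
\int(\Ex\eta)'y'\,dx=-\Ex(V'(u),y)_\delta,\qquad y\in\VV^0_\delta ,
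\]
so that $|\Ex\eta|_\delta\le Ch^2$. By \eqref{poinc}, the covariance operator of $\eta$ has norm at most $h^2/6$. Hence
\[
\Ex|\eta-\Ex\eta|_{-1}^2\le\frac{h^2}6\operatorname{tr}A_\delta^{-1}\le Ch^2 .
\]
Both expectations are therefore within $Chs_0^{-1/2}$ of $U_{s_1}(I_\delta X_0)$.
\end{proof}

We now return to the original problem.

\begin{tm}\label{tv}
Let Assumptions \ref{as-V} and \ref{as-X} hold and let $T>0$. There are $C$ and $h_0$, depending on $V$, $\ell$, $X_0$ and $T$, such that
\[
\sup_{t\ge T}d_{TV}\big(X(t),X^h(t)\big)\le Ch\log^2(1/h),\qquad h\le h_0 .
\]
\end{tm}

\begin{proof}
We may assume that $T\le1$. Let $s_0=c_0\log^{-2}(1/h)$, with $c_0$ chosen below. Fix $t\ge T$ and a Lipschitz function $\phi$ with $|\phi|\le1$, and put $F=P_{t-s_0}\phi$. Then $|F|\le1$, and $\Lip(F)\le C$ because \eqref{pt1} passes to the limit. We extend $F$ to $\HH$ by projecting the values of its argument onto $\overline\II$. By the Markov property and Proposition \ref{late}, it suffices to prove
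\begin{equation}\label{last}
\big|\E F(X(s_0))-\E F(X^h(s_0))\big|\le Ch\log^2(1/h).
\end{equation}

Let $\II_k$ be the closed $kd$-neighbourhood of the range of $X_0$, where $d>0$ is so small that $f$ is Lipschitz near $\II_3$. Let $\widetilde V$ be the $C^1$ function that equals $V$ on $\II_3$ and is affine on each side of it. Objects built from $\widetilde V$, with the same noise, carry a tilde. By Proposition \ref{early}, \eqref{last} holds for $\widetilde X$ and $\widetilde X^h$. We show that removing the tildes costs $O(h)$.

\emph{Step 1: exit probability.} The nonlinear drifts of $\widetilde X$ and $\widetilde\xi$ are bounded. The continuous and discrete heat flows of $X_0$ take values in the range of $X_0$, which is an interval containing $0$. So, for small $h$, both processes take values in $\II_1$ up to time $s_0$, unless one of the two stochastic convolutions exceeds $d/2$ in modulus. These are centered Gaussian fields. Uniformly in $h$, their variances are at most $C\sqrt{s_0}$, and the variances of their increments are at most $C(|s-r|^{1/2}+|x-y|)$. By the inequalities of Dudley and Borell, the exceptional event has probability at most $C\exp(-c/\sqrt{s_0})$. This is at most $Ch$ if $c_0$ is small. We work off this event.

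\emph{Step 2: the exact solution.} For $s\le s_0$ the energy inequality gives
\[
\frac12\frac d{ds}\|X_n-\widetilde X\|^2\le\lambda_n\|X_n-\widetilde X\|^2+\|V_n'(\widetilde X)-V'(\widetilde X)\|\,\|X_n-\widetilde X\| .
\]
Since $V_n'\to V'$ uniformly on $\II_1$, we obtain $X(s_0)=\widetilde X(s_0)$.

\emph{Step 3: the scheme.} A bridge on one cell with end points in $\II_2$ leaves $\II_3$ with probability at most $2e^{-2d^2/h}$. The weights are bounded by $\exp(Ch(1+\|B^{a,b}\|_\infty))$, and they are bounded below for bridges that stay in $\II_3$. Hence, for some $c>0$,
\begin{equation}\label{close}
|\Theta_h-\widetilde\Theta_h|\le Ce^{-c/h}\quad\text{on }\II_2^2,\qquad
|\Pi F(\xi)-\widetilde\Pi F(\xi)|\le Ce^{-c/h}
\end{equation}
for every $\xi$ with values in $\II_2$.

The function $\widetilde\Theta_h$ has bounded second derivatives, so $\Theta_h-\widetilde\Theta_h$ is uniformly semiconvex by \eqref{convex}. Apply the subgradient inequality at a point of $\II_1^2$ with an increment of length $e^{-c/2h}$. By \eqref{close}, every subgradient of $\Theta_h-\widetilde\Theta_h$ at that point has size at most $Ce^{-c/2h}$.

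We compare the drifts of the two schemes at $\widetilde\xi(s)$, and use the monotonicity of $\partial\Phi_h+2\lambda$ and Gronwall's inequality. This gives $|\xi(s_0)-\widetilde\xi(s_0)|_h\le Ce^{-c/4h}$. In particular, $\xi(s_0)$ takes values in $\II_2$. Since $F$ is bounded and Lipschitz and $\widetilde V$ is Lipschitz, \eqref{Pi} shows that $\widetilde\Pi F$ is Lipschitz, uniformly in $h$. Together with \eqref{close}, this yields
\[
|\Pi F(\xi(s_0))-\widetilde\Pi F(\widetilde\xi(s_0))|\le Ce^{-c/4h}.
\]
The three steps prove \eqref{last}.
\end{proof}

\begin{rk}
Theorem \ref{tv} applies to the Allen--Cahn equation, and to every locally Lipschitz drift that satisfies Assumption \ref{as-V}, for all $X_0\in H_0^1$. It applies to logarithmic potentials and to one or two reflecting walls when $X_0$ stays away from the singularities. Theorem \ref{main} needs no such local condition.
\end{rk}

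\subsection{Necessity of the correction}

The last result shows that neither theorem holds for the uncorrected method. The mechanism is the classical $\sqrt h$ bias of discretely monitored barriers \cite{BGK}.

\begin{prop}\label{lower}
Let $\alpha>0$, and let $V=0$ on $[-\alpha,\infty)$ and $V=\infty$ elsewhere. Let $\widehat\xi$ be the lumped-mass approximation, that is, the finite difference scheme reflected at $-\alpha$. There is $c>0$ such that, for small $h$ and for any initial data,
\[
\liminf_{t\to\infty}d_{TV}\big(I_hX(t),\widehat\xi(t)\big)\ge c\sqrt h .
\]
\end{prop}

\begin{proof}
Both dynamics are strict contractions, so their laws converge weakly to the invariant laws. For the nodal values of $X$ this follows also in total variation, from \eqref{pt1}. Let $B$ be the Brownian bridge on $[0,\ell]$, and define
\[
S=\{\min_xB(x)\ge-\alpha\},\qquad S_h=\{\min_iB(x_i)\ge-\alpha\},\qquad M_h=\{\min_iB(x_i)\ge-\alpha/2\}.
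\]
The two limit laws are those of $I_hB$ given $S$ and given $S_h$. Since $d_{TV}$ is lower semicontinuous, it suffices to compare the two conditional probabilities of $M_h$.

A bridge of duration $\tau$ between points at heights $a,b>0$ above the wall crosses it with probability $e^{-2ab/\tau}$. Hence $\PP(M_h\setminus S)\le Ne^{-\alpha^2/2h}$. Also $M_h\subset S_h$ and $\PP(M_h)\ge c$. Therefore
\[
\PP(M_h\mid S)-\PP(M_h\mid S_h)\ge c\,\PP(S_h\setminus S)-CNe^{-\alpha^2/2h}.
\]

For a cell $[x_i,x_{i+1}]\subset[\ell/4,3\ell/4]$, consider the event that both $B(x_i)+\alpha$ and $B(x_{i+1})+\alpha$ lie in $[\sqrt h,2\sqrt h]$, and that $B$ crosses the wall in this cell and nowhere else. The condition on the two nodal values has probability at least $c\sqrt h$. Given these values, the middle bridge crosses the wall with probability at least $e^{-8}$, and each outer bridge avoids it with probability at least $c\sqrt h$. So the event has probability at least $ch^{3/2}$.

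These events are disjoint and contained in $S_h\setminus S$, and there are at least $c/h$ of them. Thus $\PP(S_h\setminus S)\ge c\sqrt h$.
\end{proof}

\end{document}
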